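# A convergent large spin expansion for finite gap strings on $AdS_5\times S^5$ in the $SL(2)$ sector

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the energy of classical finite gap strings in the $SL(2)$ sector to all orders at large $AdS$ spin $S$. For arbitrary mode numbers and filling fractions, we prove that the solution exists, that it is unique, and that $\Delta-S$ is given by a convergent series. One series covers the whole region $S\gg J+\sqrt\lambda$, from the logarithmic regime to the Frolov-Tseytlin regime. At fixed $J$ it is a double series in $1/\log S$ and $\log S/S$. We also obtain elementary equations for the spectrum with an error of order $(\log S/S)^{2N}$, where $N$ is the sum of the highest left and right mode numbers. As applications, we sum the leading logarithms and show that, without winding, reciprocity holds to all orders if these two mode numbers are equal and generically fails otherwise.

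## 1 Introduction

The anomalous dimensions of low-twist operators in $\mathcal N=4$ super Yang-Mills theory grow logarithmically with the Lorentz spin $S$ [1,2]. On the string side, this growth was found for the folded string [3,4] and then for the spiky string [5]. Both belong to the finite gap solutions of the $SL(2)$ sector [6], which are labelled by mode numbers and fillings.

Sakai and Satoh [7] showed that the logarithm is not special to these examples. For any finite gap solution they identified a limit, with large $S$ and fixed $S^5$ spin $J$, in which $\Delta-S\sim c\sqrt\lambda\log S$ with $c$ of order one. Dorey [8] solved the period conditions in this limit. He found $c$ and identified the term of order $S^0$, up to a constant, with the Hamiltonian of a classical spin chain. The constant was evaluated on explicit spiky configurations in [9], and small spikes were included in [10]. These results have an error $O(1/\log S)$. As far as we know, the general multi-cut spectrum has not been obtained beyond this accuracy.

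More is known for two cuts, where the charges are elliptic integrals. Several orders in $1/S$ were computed for the folded and spiky strings in [11]. For the folded string with $J=0$, there are all-order recursions and resummations [12–14]. The folded string obeys reciprocity, meaning that its expansion in the conformal spin is even [15,11], whereas the spiky string does not [11]. Spiky strings with $J\ne0$ and winding were studied in [16,17], and excited trajectories on the gauge theory side in [18].

In this note, we solve the large spin problem for any number of cuts. Let $n_+$ and $-n_-$ be the mode numbers of the two innermost cuts, and let $N=n_++n_-$. We prove that

$$\Delta-S=\sqrt{J^2+\frac{\lambda\Lambda^2}{4\pi^2}}+\frac{\sqrt\lambda}{2\pi}\cos\varphi\;F\bigl(\Lambda^{-1},\Lambda e^{-\Lambda/N},\varphi,\sigma\bigr),$$

where $F$ is holomorphic and $\sigma$ denotes the filling fractions. The variables $\Lambda$ and $\varphi$ are defined in (21), and $\Lambda\simeq N\log S$ at fixed $J$. The formula is exact once $S/(J+\sqrt\lambda)$ exceeds a constant, which is independent of $J$. No scaling of the branch points is assumed.

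In the next section, we review the finite gap solution and establish a positivity property. In section 3, we express the charges through the zeros of the transfer matrix, with explicit error bounds. In section 4, we prove the formula above and work out its consequences. Appendix A treats the limiting curves, and Appendix B contains the estimates needed for uniqueness.

## 2 Finite gap strings in the $SL(2)$ sector

We follow [6,7]. The string moves in $AdS_3\times S^1$, with momentum $J=\sqrt\lambda\,l\ge0$ and winding number $m$ along $S^1$. A finite gap solution is described by its quasi-momentum $p(x)$. This function is single-valued on the plane with $K$ real cuts in $|x|>1$, and is real on the rest of the real axis. Its differential is meromorphic on the hyperelliptic curve branched at the ends of the cuts. The only poles of $p$ are

$$p(x)=\frac{\pi l_\pm}{x\mp1}+O(1),\qquad l_\pm=|l\pm m| .\tag{1}$$

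On a cut with mode number $n\in\mathbf Z$ one has $p(x+i0)+p(x-i0)=2\pi n$. The charges are given by

$$\begin{aligned}
p&=\frac Mx+O(x^{-2})\quad(x\to\infty), & M&=\frac{2\pi}{\sqrt\lambda}(\Delta+S),\\
p&=-Ex+O(x^2)\quad(x\to0), & E&=\frac{2\pi}{\sqrt\lambda}(\Delta-S).
\end{aligned}\tag{2}$$

The condition $p(0)=0$ excludes winding around the time direction. By a solution we always mean such a function $p$, since the angle variables do not affect the charges.

If $l_+=0$, the innermost right cut starts at $x=1$, where $p$ has an inverse square root singularity. This is the limit $l_+\to0$ at fixed $L_+>0$ in (7) below, and all our arguments apply to it. The same holds for $l_-=0$.

We call the intervals between the cuts *bands*, and we regard $x=\infty$ as a point of a band. The function $w=e^{ip}$, defined in the upper half-plane, is real on the cuts. By reflection it is holomorphic off the bands. Hence $U=\log|w|$ is harmonic off the bands and vanishes on them, except at $x=\pm1$, where

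$$U=\pi l_\pm\frac{|{\rm Im}\,x|}{|x\mp1|^2}+O(|x\mp1|).$$

The minimum principle gives $U>0$ off the bands, and Hopf's lemma gives $p'<0$ inside them. This is the structure familiar from Hill's equation [19]. In particular ${\rm Im}\,p<0$ in the upper half-plane, and

$$p(x)=\sum_\pm\frac{\pi l_\pm}{x\mp1}+\frac1\pi\int_{\rm cuts}\frac{U(x')\,dx'}{x-x'} .\tag{3}$$

The mode numbers are therefore positive on the right and negative on the left, and they grow in magnitude towards the origin.

The fillings are the action variables [20,8],

$$S_n=\frac{\sqrt\lambda}{4\pi^2}\int_{{\rm cut}\ n}U(x)\Bigl(1-\frac1{x^2}\Bigr)dx ,\tag{4}$$

with $S_n=0$ if there is no cut with mode number $n$. The residue theorem for $p\,d(x+1/x)$ and $p^2d(x+1/x)$ gives

$$\sum_nS_n=S,\qquad \sum_n nS_n=-mJ .\tag{5}$$

We consider solutions with cuts on both sides of the origin, which (5) requires when $S>|m|J$. The innermost cuts have mode numbers $n_+$ and $-n_-$, and $N=n_++n_-\ge K$. They enclose the *central band* $[a_-,a_+]\supset[-1,1]$.

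Along the remaining *outer bands*, $p$ decreases from $\pi n_+$ to $-\pi n_-$. Thus the measure $d\nu=|dp|/\pi$ on the outer bands has mass $N$. The transfer matrix $t=2\cos p=w+1/w$ is holomorphic except at $x=\pm1$. Outside the central band it has exactly $N$ zeros $\delta_1,\dots,\delta_N$. They are real and simple, and $n_+$ of them are positive. As on the gauge theory side [2,21], we call them *holes*.

## 3 General solutions in terms of holes

Before taking any limit, we derive some relations which hold for every solution. We map the exterior of the central band to $|z|>1$ by

$$x=c+\frac r2\Bigl(z+\frac1z\Bigr),\qquad c=\frac{a_++a_-}2,\qquad r=\frac{a_+-a_-}2 .$$

Let $Q(x)=(a_+-x)(x-a_-)$, and set $v=Q(0)^{-1/2}\le1$, $\kappa=cv$ and $Y_\pm=Q(\pm1)^{1/2}$. The points $x=0,\pm1$ on the upper bank correspond to $z=e^{i\theta_0},e^{i\theta_\pm}$. Then

$$r=\frac{\sqrt{1+\kappa^2}}v,\qquad v^2Y_\pm^2=1-v^2\pm2v\kappa,\qquad
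\theta_0=\frac\pi2+\arctan\kappa,\qquad\cos\theta_\pm=\frac{\pm v-\kappa}{\sqrt{1+\kappa^2}} .\tag{6}$$

We define $L_\pm$, $L$ and $D$ by

$$L_\pm=\frac{\pi l_\pm}{Y_\pm}=\frac{L\pm vD}2 .\tag{7}$$

Squaring the two equations (7) and taking their sum and difference, we obtain

$$\begin{aligned}
g^2+v^2\bar m^2&=(1+v^2d^2)(1-v^2)+4v^2d\kappa,\\
g\bar m&=(1+v^2d^2)\kappa+(1-v^2)d,
\end{aligned}\tag{8}$$

where $g=2\pi lv/L$, $\bar m=2\pi m/L$ and $d=D/L$.

The poles of $ip$ are reproduced by

$$\Phi(z)=\sum_\pm\frac{L_\pm(z^2-1)}{z^2-2z\cos\theta_\pm+1}=L+2\sum_{j\ge1}\Phi_jz^{-j},\qquad
\Phi_j=\sum_\pm L_\pm\cos j\theta_\pm .\tag{9}$$

Indeed, on the upper bank $\Phi=i\sqrt Q\,\sum_\pm L_\pm/(x\mp1)$.

We regard $\nu$ as a measure in the $z$-plane and denote its variable by $y$. Let $y_*>1$ be the least value of $|y|$ on its support. We have a formula of Thouless type [22],

$$U={\rm Re}\,\Phi(z)+\int\log|B(z,y)|\,d\nu(y),\qquad B(z,y)=\frac{y-z}{yz-1} .\tag{10}$$

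To prove it, note that both sides have Laplacian $2\pi\,d\nu$ in $|z|>1$, including $z=\infty$. Their difference is continuous up to $|z|=1$ and vanishes there, so it is zero.

With $\mu_j=\int y^{-j}d\nu$, and using $p(a_+)=\pi n_+$ to fix the phase, we find

$$ip=\log w=i\pi n_+-N\log z+\Phi(z)-\sum_{j\ge1}\frac{\mu_j}j\,(z^j-z^{-j})\tag{11}$$

for $1\le|z|<y_*$ and ${\rm Im}\,z\ge0$. The conditions $U(\infty)=0$, $p(0)=0$ and $p'(0)=-E$ now give

$$\begin{aligned}
L&=\int\log|y|\,d\nu,\\
D&=D_0-N\arctan\kappa-2\sum_{j\ge1}\frac{\mu_j}j\sin j\theta_0,\qquad D_0=\frac\pi2(n_+-n_-),\\
E&=\frac Lv+v\Bigl(\kappa D-N-2\sum_{j\ge1}\mu_j\cos j\theta_0\Bigr).
\end{aligned}\tag{12}$$

The second equation reads $D=\pi n_++\int\arg B(e^{i\theta_0},y)\,d\nu$ with $-\pi<\arg B<0$. Hence $|D|<\pi N$. In the third equation, $N+2\sum\mu_j\cos j\theta_0$ is the integral of a Poisson kernel, and so it is positive.

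Next we replace $\nu$ by unit masses at the images $z_k$ of the holes. This turns $w$ into the elementary function

$$w_0(z)=(-1)^{n_+}e^{\Phi(z)}\prod_{k=1}^NB(z,z_k).\tag{13}$$

We control the error through $\log(1+w^{-2})$, as in the method of nonlinear integral equations [23]. Take any $\rho$ with $1<\rho<y_*$, and put

$$h=\min_{|z|=\rho}U,\qquad\eta=-\log(1-e^{-2h}).$$

On $|z|=\rho$ we expand $\log(1+w^{-2})=\sum_{j\in\mathbf Z}\ell_jz^j$. The coefficients obey $|\ell_j|\le\eta\rho^{-j}$.

The ratio $t/w_0$ is holomorphic and has no zeros for $\rho\le|z|\le\infty$, so its logarithm contains no positive powers of $z$. On the circle this logarithm equals $\log(w/w_0)+\log(1+w^{-2})$. Comparing with (11), we obtain

$$\mu_j=\sum_kz_k^{-j}+j\ell_j,\qquad
t=w_0\exp\Bigl[\ell_0+\sum_{j\ge1}(\ell_j+\ell_{-j})z^{-j}\Bigr]\quad(|z|>\rho).\tag{14}$$

We insert the first relation in (12), and expand the second at infinity, where $t=2-4M^2/(rz)^2+O(z^{-3})$. The result is

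$$\begin{aligned}
L&=\log2+\sum_k\log|z_k|+e_1,\\
D&=\pi n_+-N\theta_0+2\sum_k\arg\bigl(1-e^{i\theta_0}/z_k\bigr)+e_2,\\
E&=\frac Lv+v\kappa D-v\sum_k\sqrt{\Bigl(1-\frac{a_+}{\delta_k}\Bigr)\Bigl(1-\frac{a_-}{\delta_k}\Bigr)}+e_3,\\
\sum_k(z_k-z_k^{-1})&=2\Phi_1+e_4,\\
\sum_k(z_k^2-z_k^{-2})&=\frac{4M^2}{r^2}+4\Phi_2+e_5,
\end{aligned}\tag{15}$$

with

$$|e_1|\le\eta,\quad|e_2|\le\frac{2\eta}{\rho-1},\quad|e_3|\le\frac{2\eta\rho}{(\rho-1)^2},\quad|e_4|\le2\eta\rho,\quad|e_5|\le4\eta\rho^2 .\tag{16}$$

Without the $e_i$, (8) and (15) form a closed system of elementary equations for $E$ and $M$, with $N-1$ free moduli.

The errors are exponentially small in $L$. Since ${\rm Re}\,\Phi\ge L(\rho-1)/(\rho+1)$ on $|z|=\rho$, (10) gives

$$h\ge L\,\frac{\rho-1}{\rho+1}-N\log\frac{\rho y_*-1}{y_*-\rho} .$$

If $y_*\ge2L/N>2$, we may take $\rho=L/N$. Then

$$e^{-2h}\le e^{-2L}\,(2e^2L/N)^{2N} .\tag{17}$$

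These bounds assume nothing about the relative sizes of the holes.

For $l=m=0$ we have $v=1$ and $\kappa=0$, and (15) gives

$$E=\log2+\sum_k\Bigl({\rm arccosh}|\delta_k|-\sqrt{1-\delta_k^{-2}}\Bigr)+e_1+e_3 .$$

The summand is the giant hole energy of [10]. For the folded string, $z_2=-z_1$ and $z_1^2=2M^2+2L+\dots$, so that

$$E=2\log2M-2+\frac{2(\log2M+1)}{M^2}+\dots,$$

in agreement with Eq. (2.5) of [11].

## 4 General solutions at large spin

We now pass from the holes to the quantum numbers. We treat two choices of the large parameter at once: the Lorentz spin (case A) and the conformal spin (case B). We set

$$s=\frac{4\pi S}{\sqrt\lambda}\ \ \text{(A)},\qquad s=M\ \ \text{(B)},\qquad\sigma_n=\frac{4\pi S_n}{\sqrt\lambda\,s} .\tag{18}$$

The two innermost fillings are fixed by (5). The moduli are therefore the $N-2$ fractions $\sigma=(\sigma_n)$ with $-n_-<n<n_+$ and $n\neq0$. They range over the polytope

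$$\Pi:\qquad\sigma_n\ge0,\qquad\sum(n_-+n)\sigma_n<n_-,\qquad\sum(n_+-n)\sigma_n<n_+ .\tag{19}$$

The strict inequalities say that each innermost cut carries a finite fraction of the spin. The other cuts may be absent.

In Appendix A we show that each $\sigma\in\Pi$ determines a unique curve of the classical spin chain of [1,2,8]. We write its transfer matrix and Hamiltonian as

$$P_\sigma(\zeta)=2-\zeta^2+q_3\zeta^3+\dots+q_N\zeta^N,\qquad H(\sigma)=\log|q_N| ,\tag{20}$$

with $q_1=0$ and $q_2=-1$. Finally, we define $\Lambda>N$, $\varphi$, $\alpha$ and $\beta$ by

$$e^{\Lambda/N}=2s\cos\varphi,\qquad\tan\varphi=\frac{2\pi l}\Lambda,\qquad\alpha=\frac1\Lambda,\qquad\beta=\Lambda e^{-\Lambda/N} .\tag{21}$$

The equation for $\Lambda$ is $f(\Lambda)=N\log2s$, where

$$f(\Lambda)=\Lambda+\frac N2\log\Bigl(1+\frac{4\pi^2l^2}{\Lambda^2}\Bigr),\qquad f'(\Lambda)\ge1-\frac N\Lambda .$$

It has a unique solution for large $s/(1+l)$, and $\Lambda\to\infty$ as $s/(1+l)\to\infty$.

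Our main result is the following. *Fix $n_\pm\geq1$, $m$ and a compact set $\Pi_0\subset\Pi$. There is a constant $C$ such that, for all $l\ge0$, $s\ge C(1+l)$ and $\sigma\in\Pi_0$:*

1. *There is exactly one finite gap solution with these data.*
2. *Its energy is*

$$\frac{2\pi}{\sqrt\lambda}(\Delta-S)=\sqrt{\Lambda^2+4\pi^2l^2}+\cos\varphi\;F(\alpha,\beta,\varphi,\sigma).\tag{22}$$

*The function $F$ is holomorphic near $\{\alpha=\beta=0\}\times[0,\pi/2]\times\Pi_0$. Its Taylor series in $\alpha$ and $\beta$ converges absolutely and uniformly in the stated range.*

To prove this, we rewrite the period conditions as equations which are holomorphic at $\alpha=\beta=0$. We rescale the spectral parameter as

$$\zeta=\frac1{\varepsilon z},\qquad\varepsilon=\frac r{2M},\qquad X\equiv\frac xM=\frac1\zeta-2\varepsilon\cos\theta_0+\varepsilon^2\zeta .\tag{23}$$

Then $t=2-\zeta^2+O(\zeta^3)$.

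Choose $R$ so that $|P_\sigma|>3$ for $|\zeta|\ge R$ and $\sigma\in\Pi_0$. Let $\mathcal A$ be the Banach algebra of Laurent series with norm $\sum_j|f_j|R^j$. Let $\mathcal A_+$ and $\mathcal A_-$ be its subalgebras with powers $j\ge0$ and $j\le0$. For $t\in\mathcal A_+$ close to $P_\sigma$, let $w$ be the root of $w+1/w=t$ with $|w|>1$ on $|\zeta|=R$. We define

$$W[t]=\log\frac{(-1)^{n_+}w}{\zeta^N}=\sum_{j\in\mathbf Z}W_j\zeta^j .$$

The map $t\mapsto W[t]\in\mathcal A$ is holomorphic. For $t=P_\sigma$, the function $w/\zeta^N$ is holomorphic and non-zero for $R\le|\zeta|\le\infty$. Thus $W[P_\sigma]\in\mathcal A_-$, with

$$W_0=H(\sigma),\qquad W_{-1}=q_{N-1}/q_N .$$

As unknowns we take $t\in2-\zeta^2+\zeta^3\mathcal A_+$, the numbers $D$ and $\kappa$, and

$$u=L-\Lambda,\qquad\xi=\frac v{\cos\varphi},\qquad\omega=\frac Ms .$$

By (6) and (21),

$$\frac1L=\frac\alpha{1+\alpha u},\qquad g=\frac{\xi\sin\varphi}{1+\alpha u},\qquad
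\varepsilon=\frac{\alpha\beta\sqrt{1+\kappa^2}}{\xi\omega},\qquad
\frac1M=\frac{2\alpha\beta\cos\varphi}\omega .\tag{24}$$

These quantities are holomorphic at $\alpha=\beta=0$, and so are $\varepsilon L_\pm$.

We now compare (11) with $W[t]$ on the circle $|\zeta|=R$. The negative powers of $\zeta$ give

$$\mu_j=-j\varepsilon^jW_{-j},$$

which we use to eliminate $\mu_j$ from (12). The remaining powers give

$$u=W_0+N\log\frac{\xi\omega}{\sqrt{1+\kappa^2}},\qquad
W_j=2\varepsilon^j\Phi_j-\varepsilon^{2j}W_{-j}\quad(j\ge1).\tag{25}$$

The fillings are prescribed by

$$A_n[t]\equiv\frac1{2\pi i}\oint_{\gamma_n}p\;d\Bigl(X+\frac1{M^2X}\Bigr)=\frac{\sigma_n}\omega,\qquad2\cos p=t .\tag{26}$$

Here $\gamma_n$ is a fixed loop around the $n$-th gap of $P_\sigma$, which may be closed. It is oriented anticlockwise in the $X$-plane.

The last equation is $\omega=1$ in case B. In case A it is $\omega=1+E/s$, which by (12) reads

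$$\omega=1+2\beta\Bigl[\frac{1+\alpha u}\xi+\alpha\xi\cos^2\!\varphi\,\Bigl(\kappa D-N-2\sum_j\mu_j\cos j\theta_0\Bigr)\Bigr].\tag{27}$$

The full system consists of (8), the equation for $D$ in (12), (25), (26) and the equation for $\omega$. We have $|W_{-j}|\le\|W\|R^j$, and $\cos j\theta_\pm$ is a Chebyshev polynomial in $\cos\theta_\pm$. All the sums over $j$ therefore converge for small $\varepsilon$. The system is holomorphic in the unknowns and in $(\alpha,\beta,\varphi,\sigma)$.

At $\alpha=\beta=0$ it is triangular. In order, its equations are

$$\xi^2=1,\quad\kappa=0,\quad\omega=1,\quad\bigl\{W_{j\ge1}=0,\ A_n=\sigma_n/\omega\bigr\},\quad D=D_0-N\arctan\kappa,$$

followed by the first equation of (25). It has the solution

$$\xi=1,\quad\kappa=0,\quad\omega=1,\quad t=P_\sigma,\quad D=D_0,\quad u=H(\sigma).\tag{28}$$

Only the linearization of the block for $t$ needs discussion. We have

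$$\delta W=\frac{\delta t}{w-1/w}=k(\zeta)\,\zeta^{-N}\delta t,$$

where $k$ is invertible in $\mathcal A_-$. We split $\delta t$ into a polynomial with powers $\zeta^3,\dots,\zeta^N$ and a remainder $\zeta^N\psi$ with $\psi\in\zeta\mathcal A_+$.

The polynomial does not contribute to $\delta W_{j\ge1}$. The remainder contributes $[k\psi]_{>0}$, where the bracket keeps the positive powers. This operator has the bounded inverse $\psi\mapsto[k^{-1}\psi]_{>0}$. On the polynomials, the map $\delta t\mapsto(\delta A_n)$ is invertible by Appendix A. Hence the whole linearization is invertible.

The holomorphic implicit function theorem in Banach spaces now gives a unique solution near (28), holomorphic in $(\alpha,\beta,\varphi,\sigma)$. By local uniqueness and compactness, it is defined for $|\alpha|$ and $|\beta|$ below a fixed bound, throughout $[0,\pi/2]\times\Pi_0$.

We next check that, for the physical values of the parameters, this solution is a string. It is real by uniqueness. Equations (8) imply (7) with $Y_\pm^2\ge0$, so $a_+\ge1$ and $a_-\le-1$. Since $A_n\ge0$, Appendix A shows that $t^{-1}[-2,2]$ is real.

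Define $w$ from $t$ for $|\zeta|\le R$, and from (11) for $1\le|z|\le1/(\varepsilon R)$. By (25) the two definitions agree on their common circle. The resulting function is holomorphic and non-zero off the bands. It has modulus one on the bands and is real on the rest of the real axis.

Thus $p=-i\log w$, normalized by $p(\infty)=0$, has integer mode numbers and the poles (1). Since $t$ has $n_+$ positive zeros, this branch agrees with (11). The equation for $D$ then gives $p(0)=0$. By reflection $(p')^2$ is rational, so $dp$ is meromorphic on the hyperelliptic curve. The spin and the fillings are the prescribed ones by (26) and the equation for $\omega$.

Conversely, consider any sequence of finite gap solutions with $s/(1+l)\to\infty$ and with $(\varphi,\sigma)$ converging in $[0,\pi/2]\times\Pi_0$. Appendix B shows that their unknowns converge to (28). They therefore eventually coincide with the solution just constructed. By compactness, this proves statement 1.

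For statement 2, we multiply the first equation of (8) by $L^2/v^2$. This gives

$$\frac{L^2}{v^2}=\frac{\Lambda^2}{\cos^2\varphi}+2\Lambda u+G,\qquad G=u^2+4\pi^2m^2-(1-v^2)D^2-4D\kappa L .$$

By the second equation of (8),

$$\kappa L=\frac{2\pi mg-(1-v^2)D}{1+v^2d^2}\tag{29}$$

is holomorphic, and hence so is $G$. Since $\Lambda/\cos\varphi=\sqrt{\Lambda^2+4\pi^2l^2}$, the last equation of (12) becomes (22) with

$$F=\frac{2u+\alpha G}{1+\sqrt{1+\alpha(2u+\alpha G)\cos^2\varphi}}+\xi\Bigl(\kappa D-N-2\sum_j\mu_j\cos j\theta_0\Bigr).\tag{30}$$

This is holomorphic, which completes the proof.

We turn to the consequences. The coefficients of $F$ follow recursively from the system. At $\beta=0$ one has $t=P_\sigma$, $\xi=1+\alpha H\sin^2\varphi+O(\alpha^2)$ and $u=H+N\log\xi+O(\alpha^2)$. Then (29) and (30) give

$$F(\alpha,0,\varphi,\sigma)=H-N+\frac\alpha2\Bigl[H^2\sin^2\varphi+(D_0\sin\varphi-2\pi m)^2\Bigr]+O(\alpha^2).\tag{31}$$

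At fixed $J$, the quantities $\Lambda-N\log2s$, $\alpha$, $\varphi$ and $s\beta/\log s$ are holomorphic in $1/\log s$. Hence $E-N\log s$ is *a convergent double power series in $1/\log s$ and $\log s/s$*. It starts as

$$\Delta-S=\frac{\sqrt\lambda}{2\pi}\Bigl[N\log\frac{8\pi S}{\sqrt\lambda}+H(\sigma)-N+\frac{2\pi^2(l^2+m^2)}{N\log(8\pi S/\sqrt\lambda)}+O\Bigl(\frac1{\log^2s}\Bigr)\Bigr].\tag{32}$$

The first term is the scaling of [7], with $c=N/2\pi$, and the next two are those of [8,9].

For $l=m=0$ we have $v=1$ and $\kappa=0$ exactly, and $\alpha$ enters only through $\alpha\beta=1/(2s)$. The coefficient of $S^{-k}$ in $F$ is then a polynomial in $\log S$ of degree at most $k$.

In the opposite regime $\cos\varphi\ll1$, the same formula gives

$$\Delta-S-J\simeq\frac\lambda{8\pi^2J}\bigl[\Lambda^2+2(H-N)\Lambda\bigr],\qquad\Lambda\simeq N\log\frac{4S\Lambda}J .$$

This extends the $\log^2(S/J)$ law of the folded string [4,2] to all fillings.

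Appendix B also shows that $L=\Lambda+O(1)$ and that $y_*$ is at least a constant times $e^{\Lambda/N}$. Thus (17) applies throughout the range of (22), and $\eta=O(\beta^{2N})$. At fixed $J$, the errors in the equations (15) for $L$, $D$ and $E$ are $O\bigl((\log s/s)^{2N}\bigr)$. The same bound holds for the relative errors in the other two equations, and for the relative error of $t\simeq w_0$ near the outer bands.

The leading logarithms, which are the terms $\beta^k$, can be summed in closed form. Set $\alpha=0$ and keep $\beta$ finite. Then $\varepsilon=\kappa=0$. Moreover $\Phi_1=(v^2D-\kappa L)/\sqrt{1+\kappa^2}$ is bounded by (29), so the right-hand side of the equation for $W_j$ vanishes for every $j\ge1$. In case A we have $\omega=1+2\beta$, and so

$$F(0,\beta,\varphi,\sigma)=N\log(1+2\beta)+H\Bigl(\frac\sigma{1+2\beta}\Bigr)-N .\tag{33}$$

For two cuts $\sigma=0$, and (33) reproduces the leading logarithms of [15,11]. For more cuts, the spin chain Hamiltonian contributes at the same order. In case B, $F(0,\beta,\varphi,\sigma)$ is independent of $\beta$.

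Finally we consider reciprocity, for which we use case B. Suppose that $m=0$ and $n_+=n_-$, so that $D_0=0$. The transformation

$$(\beta,\kappa,D)\to(-\beta,-\kappa,-D)$$

sends $\varepsilon\to-\varepsilon$, $L_\pm\to L_\mp$, $\theta_\pm\to\pi-\theta_\mp$ and $\theta_0\to\pi-\theta_0$. With the other unknowns fixed, it leaves the system and (30) invariant. By uniqueness,

$$F(\alpha,-\beta,\varphi,\sigma)=F(\alpha,\beta,\varphi,\sigma).\tag{34}$$

Since $\beta=\Lambda/(2M\cos\varphi)$, *only even powers of $1/(\Delta+S)$ occur at fixed $J$ and fixed $S_n/(\Delta+S)$*. The fillings need not be left-right symmetric.

In general there is a term linear in $\beta$. At order $\alpha\beta$, (25) and (29) give

$$W_1=2\alpha\beta\,(D_0-2\pi m\sin\varphi),\qquad W_{j\ge2}=0,$$

with the $A_n$ unchanged. These conditions are solved by a translation of $1/\zeta$, namely $\delta t=a\zeta^2P_\sigma'$. This variation gives

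$$\delta W=aN\zeta-aW_{-1}+O(1/\zeta),$$

so $a=W_1/N$ and $\delta W_0=-W_1W_{-1}/N$. In case B all the unknowns are independent of $\beta$ at $\alpha=0$, and $\cos\theta_0=O(\alpha)$. Hence only $\delta W_0$ contributes to (30) at this order:

$$\partial_\alpha\partial_\beta F\big|_{\alpha=\beta=0}=-\frac2N\,(D_0-2\pi m\sin\varphi)\,\frac{q_{N-1}}{q_N} .\tag{35}$$

At $\sigma=0$, Appendix A gives $q_{N-1}/q_N=N^2\cot(\pi n_+/N)$. This ratio is analytic on $\Pi$. For $m=0$ and $n_+\ne n_-$, reciprocity therefore fails for generic fillings.

The spiky string has $(n_+,n_-)=(N-1,1)$. For $J=0$, its first odd term in $E$ is $\pi N(N-2)\cot(\pi/N)/(2M)$, which accounts for the violation observed in [11].

To summarize, the logarithmic scaling of [7] is the first term of a convergent expansion, which holds for any mode numbers and filling fractions and is uniform in $J$. We have not computed the constant $C$, and we do not claim uniformity when an innermost filling becomes a vanishing fraction of $S$. The relations of section 3 remain valid in that case, with the errors (16).

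## A Limiting curves

Let $\mathcal Q$ be the set of real polynomials $P=2-\zeta^2+q_3\zeta^3+\dots+q_N\zeta^N$ of degree $N$ such that $P^{-1}[-2,2]$ is real and $n_+$ zeros are positive. The zeros are simple. Between consecutive zeros there is a gap, possibly closed, on which $|P|\ge2$.

Put $X=1/\zeta$, and define $p$ for ${\rm Im}\,X>0$ by $2\cos p=P$ and $p\sim1/X$ at infinity. Then $U=-{\rm Im}\,p>0$, and ${\rm Re}\,p=\pi n$ on the $n$-th gap. The gap $n=0$ is the point $\zeta=0$. Two further gaps, with $n=n_+$ and $n=-n_-$, meet at $X=0$.

For all $n\ne0$ we set

$$\sigma_n(P)=\frac1\pi\int_{{\rm gap}\ n}U\,dX .$$

The residue theorem for $p\,dX$ and $p^2dX$ gives $\sum\sigma_n=1$ and $\sum n\sigma_n=0$. Since the two innermost fractions are positive, the remaining ones define a point of $\Pi$. We show that this map $\mathcal Q\to\Pi$ is a bijection.

We start with its linearization, which is handled by the usual counting of zeros. For the $N-2$ fractions in $\sigma$, we have $\sigma_n=A_n$, where $A_n$ is given by (26) with $X=1/\zeta$ and $M=\infty$. For an open gap,

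$$\delta A_n=\frac{(-1)^n}\pi\int_{{\rm gap}\ n}\frac{\delta P\,dX}{\sqrt{P^2-4}} .\tag{36}$$

For a closed gap, $\delta A_n$ is a positive multiple of $(-1)^n\delta P$ at the gap.

If all $\delta A_n$ vanish and $\delta P$ is real, then $\delta P/\zeta^3$ has a zero in each of $N-2$ disjoint gaps. Its degree is at most $N-3$, so $\delta P=0$. The linearization is therefore invertible.

Now let $t$ be a real function close to $P$, and let $\zeta_n$ be its critical point near a closed gap of $P$. The period $A_n[t]$ vanishes when $(-1)^nt(\zeta_n)=2$, because $p$ is then holomorphic inside $\gamma_n$. By the variation just computed, $A_n[t]$ has the sign of $(-1)^nt(\zeta_n)-2$. This remains true with the small corrections to $X$ and $1/M$ in (26).

If all $A_n\ge0$, the intermediate value theorem gives $N$ real solutions of $t=\tau$, counted with multiplicity, for each $\tau\in[-2,2]$. By Rouché's theorem there are no others in $|\zeta|\le R$. Thus $t^{-1}[-2,2]$ is real. Applied to polynomials, this shows that the image of $\mathcal Q$ is relatively open in $\Pi$.

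The image is also closed in $\Pi$. Write $P=2\prod_k(1-X_k\zeta)$. Then $\sum X_k^2=1$, so every sequence in $\mathcal Q$ has a convergent subsequence. If the least positive $X_k$ tends to zero, then

$$\sigma_{n_+}\le\frac1\pi\int_0^{X_k}\log\bigl[2(1+1/X)^N\bigr]dX\to0 .$$

This is impossible if $\sigma$ converges in $\Pi$, and the same holds on the negative side. Hence the limit has degree $N$, and it lies in $\mathcal Q$ by Hurwitz's theorem.

The image contains $\sigma=0$, which corresponds to the Chebyshev polynomial

$$P_0=2(-1)^{n_+}T_N\Bigl(\cos\frac{\pi n_+}N+\frac\zeta N\sin\frac{\pi n_+}N\Bigr).$$

For it, $H=N\log\bigl(\frac2N\sin\frac{\pi n_+}N\bigr)$ and $q_{N-1}/q_N=N^2\cot(\pi n_+/N)$. Since $\Pi$ is convex, the map is onto.

For injectivity, let $p$ and $\tilde p$ have the same fractions. Their difference is bounded near $X=0$ and is $O(X^{-2})$ at infinity. With $I(X)=\int_\infty^X(p-\tilde p)\,dX$, Green's formula gives

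$$\iint_{{\rm Im}X>0}|p-\tilde p|^2=-\int_{\mathbf R}{\rm Im}\,I\;{\rm Re}(p-\tilde p)\,dX .\tag{37}$$

For $X>0$ we have ${\rm Im}\,I=\int_X^\infty(U-\tilde U)$. If ${\rm Re}\,p(X)>{\rm Re}\,\tilde p(X)$, then

$$\int_X^\infty U\ \ge\ \pi\!\!\sum_{0<\pi n<{\rm Re}\,p}\!\!\sigma_n\ \ge\ \pi\!\!\sum_{0<\pi n\le{\rm Re}\,\tilde p}\!\!\sigma_n\ \ge\ \int_X^\infty\tilde U .$$

Exchanging $p$ and $\tilde p$ covers the opposite inequality, so ${\rm Im}\,I\;{\rm Re}(p-\tilde p)\ge0$ for $X>0$. The same argument, with integrals from $-\infty$, applies for $X<0$. Thus (37) forces $p=\tilde p$.

The inverse map $\sigma\mapsto P_\sigma$ is analytic, since the linearization is invertible.

## B Estimates at large spin

Consider a sequence of solutions with fixed $n_\pm$ and $m$, with $s/(1+l)\to\infty$, and with $\sigma$ converging to $\sigma^0\in\Pi$. We show that its unknowns converge to (28). Below, $C$ denotes constants independent of the member of the sequence, and $Z=M/r$. Note that $M\ge s$ and $r\ge1$.

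We first bound the outer bands, by a weak type inequality of the kind in [24]. For $b>0$, the function $\log(1-p/b)$ has imaginary part in $[0,\pi]$ in the upper half-plane, and behaves as $-M/(bx)$ at infinity. The integral of its imaginary part over the real axis is therefore $\pi M/b$. That imaginary part is at least $\pi/2$ where ${\rm Re}\,p\ge b$, so this set has length at most $2M/b$.

The same holds for ${\rm Re}\,p\le-b$. By monotonicity, $|x|\le1+2M/|p(x)|$ on the outer bands, and also $r\le CM$. Since $|y|\le2+2|x|/r$, we get

$$|y|\le CZ\Bigl(1+\frac1{|p|}\Bigr),\qquad L\le N\log Z+C .\tag{38}$$

For $|z|\ge2$, (9) gives $|\Phi-L|\le4L/|z|$. Combining (10), the first equation of (12) and (38), we obtain

$$U={\rm Re}(\Phi-L)+\int\log\Bigl|\frac{y-z}{z-1/y}\Bigr|d\nu\ \le\ \frac{4L}{|z|}+N\log\Bigl(1+\frac Z{|z|}\Bigr)+C .\tag{39}$$

Next we bound the central band. From (6),

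$$v^{-2}=1+\tfrac12(Y_+^2+Y_-^2),\qquad4\kappa=v(Y_+^2-Y_-^2),\qquad v|\kappa|\le\tfrac12 .$$

Let $*$ denote the sign for which $Y_\pm$ is larger. Then (7) and $|D|<\pi N$ give

$$\frac Lv\le2L_*(1+Y_*)+\pi N\le2L+2\pi l_*+\pi N .\tag{40}$$

Equation (7) also gives

$$(Y_+-Y_-)L=2\pi(l_+-l_-)-v(Y_++Y_-)D .$$

Since $v(Y_++Y_-)\le2$, it follows that

$$|\kappa|L\le2\pi|m|+\pi N,\qquad rL^2\le\frac Lv\,(L+|\kappa|L)\le C(L+1)(L+l+1).\tag{41}$$

By (12), $E\le L/v+\pi N/2$. Thus (38) and (40) imply $E/M\to0$, and hence $\omega\to1$. By (5) and (19), each innermost cut then satisfies $\int U\,dx\ge M/C$.

Let the right innermost cut be $1<z<z_b$. On it $U\le\Phi\le L(z+1)/(z-1)$, so $U\,dx\le2rL\,dz$. Also $\log z_b\le L$ by (12). Hence

$$M\le CrLe^L .$$

Squaring this, and using $r\le CM$ and (41), we find

$$M\le C(L+1)(L+l+1)e^{2L} .$$

Since $M/(1+l)\to\infty$, we conclude that $L\to\infty$. Therefore $Z\to\infty$ and $\kappa=O(1/L)$.

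We now estimate the same integral again, using (39) for $z\ge2$ and $dx\le r\,dz$:

$$\frac ZC\le L\log(2+z_b)+z_b\Bigl[1+\log\Bigl(1+\frac Z{z_b}\Bigr)\Bigr].$$

By (38) the first term is $O(\log^2Z)$, so $z_b\ge Z/C$. The left cut is treated in the same way. Since $L\ge N\log y_*$, we obtain

$$y_*\ge Z/C,\qquad L=N\log Z+O(1).\tag{42}$$

The first equation of (8) now reads $g^2+v^2=1+O(L^{-2})$. This means

$$v=\Bigl(1+\frac{4\pi^2l^2}{L^2}\Bigr)^{-1/2}\bigl(1+O(L^{-2})\bigr).$$

As $Z=Mv/\sqrt{1+\kappa^2}$, (42) becomes $f(L)=N\log s+O(1)$, with $f$ as defined below (21). Since $f'\ge1/2$ beyond $2N$, we get $L=\Lambda+O(1)$, and hence $\xi\to1$.

It remains to treat $t$. In terms of $\zeta=2Z/z$, (39) gives

$$|t|\le2e^U\le C(1+|\zeta|)^Ne^{2L|\zeta|/Z}\qquad(|\zeta|\le Z),$$

where $L/Z\to0$. Every subsequence thus has a further subsequence along which $t$ converges locally uniformly to a polynomial $P=2-\zeta^2+\dots$ of degree at most $N$.

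By (42) the outer bands lie in $|\zeta|\le C$. Hurwitz's theorem shows that $P$ has $N$ zeros, of which $n_+$ are positive, and that $P^{-1}[-2,2]$ is real. So $P\in\mathcal Q$. Passing to the limit in (26) gives $\sigma(P)=\sigma^0$, and Appendix A then gives $P=P_{\sigma^0}$.

The whole sequence therefore converges to $P_{\sigma^0}$ on every disc, and in particular in $\mathcal A_+$. Finally, (12) gives $D\to D_0$, and (25) gives $u\to H(\sigma^0)$.
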